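\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate]{itemsep=0.1cm,label=\upshape(\alph*)}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ab}{\overline{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
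\title{A short proof of $H$-reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16G99; Secondary: 16D60, 16D90, 20M30}
\keywords{Sandwich cellular algebras, simple modules, diagram algebras}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of $H$-reduction, the classification
of the simple modules of a sandwich cellular algebra stated by Tubbenhauer
and Vaz. One identity shows that a tensor product has a simple head and that
a hom space has a simple socle, and adjunction matches the two. No idempotents
or finiteness assumptions are needed. Two clauses of the original statement
omit a nonvanishing condition and are false without it. We supply the
condition and determine exactly when these clauses hold as printed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many diagram algebras have a basis whose elements can be cut into a bottom,
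a middle and a top. The middles form smaller algebras $S_\lambda$, for example
group algebras of symmetric groups in the case of the Brauer algebra, and one
would like to read off the simple modules from those of the $S_\lambda$.

For finite semigroups this is achieved by the
Clifford--Munn--Ponizovski\u{\i} theorem, see \cite{GMS}. The case where
$S_\lambda$ is the ground field is due to Graham--Lehrer \cite{GL}, and
affine commutative $S_\lambda$ were treated by K\"onig--Xi \cite{KX}.
Following Guay--Wilcox \cite{GW}, Tubbenhauer--Vaz allow arbitrary
$S_\lambda$. Their classification \cite[Theorem 2.16]{TV}, called
\emph{$H$-reduction} in \cite{Tu}, is the result from which they deduce all
their classifications for handlebody diagram algebras.

\subsection{What we prove}

A cell $\lambda$ of a sandwich cellular algebra $A$ comes with an
$A$-$S_\lambda$-bimodule $\Delta$ and an $S_\lambda$-valued pairing $\phi$.
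Theorem~\ref{thm:main} says that taking the head of
$\Delta\otimes_{S_\lambda}K$ gives a bijection
\[
\{\text{simple $S_\lambda$-modules $K$ on which $\phi$ is nonzero}\}/{\cong}
\;\xrightarrow{\;1:1\;}\;
\{\text{simple $A$-modules with apex $\lambda$}\}/{\cong}.
\]
The ground ring and $S_\lambda$ are arbitrary. The sets of bottoms and tops
may be infinite, as happens for some affine diagram algebras \cite{HT}.

The cell is spanned by elements $xy$ that act on $\Delta$ by
$(xy)x'=x\phi(y,x')$. We use this identity twice.
\begin{enumerate}
\item For simple $K$, a vector of $\Delta\otimes_{S_\lambda}K$ that the cell
does not kill is a generator.
\item For simple $L$, a map $x\mapsto(xy)l$ is a multiple of every nonzero
element of $\Hom_A(\Delta,L)$.
\end{enumerate}
The tensor-hom adjunction then gives the bijection. This whole argument is
Section~\ref{sub:core}.

The condition on $K$ is missing from parts (a) and (b) of
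\cite[Theorem 2.16]{TV}, and these parts fail for three-dimensional
commutative algebras, see Example~\ref{ex:counter}. We prove them in every
case in which they are true. Part (c), the reduction to $\cH$-cells, holds
under the invertibility assumption used in its original proof.

\subsection{Earlier proofs}

The corrected classification is known, and our contribution is the proof.

\begin{enumerate}[label=$\bullet$]
\item \textbf{Idempotents.}
The proof of part (c) in \cite{TV} restricts simple modules to the cell,
viewed as a nonunital algebra, compares idempotents in it, and quotes Green's
lemma on the simple modules of $eAe$ \cite[Section 6.2]{Gr}. The shortest
account of this method that we know is \cite{GMS}. In general a cell can carry
simple modules without containing a nonzero idempotent, see
Example~\ref{ex:counter}(c). Our argument covers such cells, and it reproves
Green's bijection instead of using it, see Remark~\ref{rem:green}.

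\item \textbf{Conditions on $S_\lambda$.}
For part (b), \cite{TV} assumes $S_\lambda$ to be Artinian and refers to the
literature. The version \cite[Theorem 2A.4]{MT} assumes it to be Artinian or
commutative and refers to \cite[Theorem 3]{GW}. (We know \cite{GW} only through
such accounts, and our corrections do not concern that paper.) We use no
structure theory of $S_\lambda$.

\item \textbf{Morita contexts.}
The closest result in full generality is Mori's bijection of simple modules for
a Morita context, which he applies to generalized cellular algebras \cite{Mo}.
He derives it from a theory of Morita contexts between abelian categories
\cite[Sections 2 and 3]{Mo}; compare also the equivalence of quotient categories
in \cite{Mu}. We use one bimodule and one of the two associativity laws of a
Morita context, and there are no composites of functors to compute.
\end{enumerate}

Step (a) above is the argument of \cite{GL}. Adjunction is used in a similar
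way in \cite[Lemma 6]{GMS}, and matching a simple head with a simple socle is
familiar from modular branching rules \cite[Chapter 5]{Kl}. The saving comes
from step (b), Lemma~\ref{lem:socle}, where a one-line computation takes the
place of the idempotent, the chain condition or the categorical machinery.

\subsection{A guide for the reader}

Section~\ref{sec:proof} contains the proof and does not rely on any of the
cited results. Section~\ref{sec:compare} goes through the statement in
\cite{TV} clause by clause.

\section{Simple modules of sandwich cellular algebras}\label{sec:proof}

Let $\kk$ be a commutative unital ring. Unless stated otherwise, algebras are
nonzero associative unital $\kk$-algebras and modules are left modules.

\subsection{Cells and their pairings}

\begin{definition}\label{def:sandwich}
A \emph{sandwich cell datum} for an algebra $A$ consists of a poset $\Lambda$,
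nonempty sets $M_\lambda,N_\lambda$ and an algebra $S_\lambda$ with basis
$B_\lambda$ for each $\lambda\in\Lambda$, and a basis
\[
\{c^\lambda_{D,b,U}\mid\lambda\in\Lambda,\ D\in M_\lambda,\
b\in B_\lambda,\ U\in N_\lambda\}
\]
of $A$, subject to the following conditions.
\begin{enumerate}
\item The spans $A^{\leq\lambda}$ and $A^{<\lambda}$ of the $c^\mu_{D,b,U}$ with
$\mu\leq\lambda$ and $\mu<\lambda$, respectively, are two-sided ideals.
\item There are an $A$-$S_\lambda$-bimodule $\Delta(\lambda)$ with
$S_\lambda$-basis $(x_D)_{D\in M_\lambda}$ and an $S_\lambda$-$A$-bimodule
$\nabla(\lambda)$ with $S_\lambda$-basis $(y_U)_{U\in N_\lambda}$ such that
\[
J_\lambda=A^{\leq\lambda}/A^{<\lambda}\longrightarrow
\Delta(\lambda)\otimes_{S_\lambda}\nabla(\lambda),\qquad
c^\lambda_{D,b,U}\longmapsto x_Db\otimes y_U,
\]
is an isomorphism of $A$-$A$-bimodules.
\end{enumerate}
A simple $A$-module $L$ has \emph{apex} $\lambda$ if $A^{<\lambda}L=0$ and
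$A^{\leq\lambda}L\neq0$. We call $\lambda$ \emph{an apex} if such an $L$ exists.
\end{definition}

\begin{remark}
This is \cite[Definition 2.2]{TV} without the finiteness of $M_\lambda$ and
$N_\lambda$, and with the bimodule structures spelled out as in
\cite[Section 2A]{Tu}. The coefficients in the multiplication rule of \cite{TV}
have to be read as elements of $S_\lambda$ multiplying $b$, as they are in the
examples there. (Scalars independent of $b$ would force $|B_\lambda|=1$, as one
sees by multiplying with $1\in A$.) For apexes we follow \cite[Section 2A]{Tu},
adjusted to the direction of the order in \cite[Definition 2.2]{TV}.
\end{remark}

\begin{convention}
Fix $\lambda$ and drop it from the notation. Put $\Ab=A/A^{<\lambda}$, identify
its ideal $J$ with $\Delta\otimes_S\nabla$, and write $xy$ for $x\otimes y$.
The map $x\mapsto xy_U$ identifies $\Delta$ with the \emph{left cell}
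$\cL_U=\Delta y_U\subset J$. Thus $\Delta$, and likewise $\nabla$, is a module
over $\Ab$. The simple $A$-modules with apex $\lambda$ are the simple
$\Ab$-modules $L$ with $JL\neq0$.
\end{convention}

The construction of the pairing is standard, cf.\ \cite{GL} and
\cite[Lemma 2.12]{TV}.

\begin{lemma}\label{lem:form}
There is a unique map $\phi\colon\nabla\times\Delta\to S$ such that
\begin{equation}\label{eq:key}
(xy)x'=x\,\phi(y,x')\qquad\text{for all }x,x'\in\Delta,\ y\in\nabla.
\end{equation}
It is left $S$-linear in $y$ and right $S$-linear in $x'$.
\end{lemma}

\begin{proof}
Fix $U$ and let $\beta\colon\nabla\to S$ take the coefficient of $y_U$.
Computing the product of $xy$ and $x'y_U$ with the left and with the right
action on $J$ gives $\big((xy)x'\big)\otimes y_U=x\otimes\big(y(x'y_U)\big)$.
Applying $\mathrm{id}\otimes\beta$ yields \eqref{eq:key} with
$\phi(y,x')=\beta\big(y(x'y_U)\big)$, which is linear in $y$.
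By \eqref{eq:key}, $\phi(y,x')$ is the coefficient of $x_D$ in $(x_Dy)x'$.
This shows uniqueness and linearity in $x'$.
\end{proof}

The elements $p_{U,D}=\phi(y_U,x_D)$ form the \emph{sandwich matrix}. Extending
$c_{D,b,U}$ linearly in $b$, the product in $J$ is
\begin{equation}\label{eq:product}
c_{D',b',U'}\,c_{D,b,U}=c_{D',\,b'p_{U',D}b,\,U}.
\end{equation}

\subsection{Heads and socles}\label{sub:core}

This subsection uses nothing about the situation except the following.
\begin{enumerate}[label=$(\ast)$]
\item $\Delta$ is an $\Ab$-$S$-bimodule. The ideal $J\subset\Ab$ is spanned by
elements $xy$, where $x\in\Delta$ and $y$ runs over some set. Each map
$x\mapsto xy$ is $\Ab$-linear, and \eqref{eq:key} holds for some $S$-valued
function $\phi$.
\end{enumerate}
For an $S$-module $K$ let
\[
\Delta(K)=\Delta\otimes_SK,\qquad
\rad(K)=\{z\in\Delta(K)\mid Jz=0\},\qquad
L(K)=\Delta(K)/\rad(K).
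\]
Here $\rad(K)$ is a submodule because $J$ is an ideal.

\begin{lemma}\label{lem:head}
Let $K$ be a simple $S$-module with $J\Delta(K)\neq0$. Then $\rad(K)$ is the
largest proper submodule of $\Delta(K)$. Hence $L(K)$ is the simple head of
$\Delta(K)$, and $JL(K)\neq0$.
\end{lemma}

\begin{proof}
For $z=\sum_ix_i\otimes k_i$, equation \eqref{eq:key} gives
\begin{equation}\label{eq:action}
(xy)z=x\otimes k,\qquad\text{where }k={\textstyle\sum_i}\phi(y,x_i)k_i
\text{ does not depend on }x.
\end{equation}
If $z\notin\rad(K)$, then $k\neq0$ for some $y$, so
$Jz\supset\Delta\otimes k=\Delta\otimes Sk=\Delta(K)$. Thus every proper
submodule lies in $\rad(K)$. By assumption such a $z$ exists, so $\rad(K)$ is
proper and $JL(K)=L(K)$.
\end{proof}

For an $\Ab$-module $L$, the space $\Hom_{\Ab}(\Delta,L)$ is an $S$-module via
$(sf)(x)=f(xs)$.

\begin{lemma}\label{lem:socle}
Let $L$ be a simple $\Ab$-module with $JL\neq0$. Then $\Hom_{\Ab}(\Delta,L)$
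has a smallest nonzero submodule $K(L)$, which is therefore its only simple
submodule.
\end{lemma}

\begin{proof}
Since $JL\neq0$, there are $y$ and $l\in L$ such that the homomorphism
$h\colon x\mapsto(xy)l$ is nonzero. Any nonzero $f\in\Hom_{\Ab}(\Delta,L)$ is
surjective, say $l=f(x')$, and then
\[
h(x)=(xy)f(x')=f\big((xy)x'\big)=f\big(x\phi(y,x')\big).
\]
So $h=\phi(y,x')f$, and $K(L)=Sh$ lies in every nonzero submodule.
\end{proof}

\begin{proposition}\label{prop:bijection}
Up to isomorphism, $K\mapsto L(K)$ and $L\mapsto K(L)$ are inverse bijections
between the simple $S$-modules with $J\Delta(K)\neq0$ and the simple
$\Ab$-modules with $JL\neq0$.
\end{proposition}

\begin{proof}
Let $K$ be any simple $S$-module and let $L$ be a simple $\Ab$-module with
$JL\neq0$. Adjunction gives
\[
\Hom_{\Ab}(\Delta\otimes_SK,L)\cong\Hom_S\big(K,\Hom_{\Ab}(\Delta,L)\big).
\]
A surjection $\Delta(K)\to L$ forces $J\Delta(K)\neq0$. So, by
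Lemma~\ref{lem:head}, the left side is nonzero if and only if $J\Delta(K)\neq0$
and $L\cong L(K)$. By Lemma~\ref{lem:socle}, the right side is nonzero if and
only if $K\cong K(L)$.
\end{proof}

\subsection{The classification}

It remains to translate Proposition~\ref{prop:bijection} into the language of
cells. Let $I\subset S$ be the two-sided ideal generated by the $p_{U,D}$, which
is the span of the values of $\phi$, and let $\Jac(S)$ be the Jacobson radical.
For an $S$-module $K$ define
\[
\phi_K\colon\nabla\times\Delta(K)\to K,\qquad
\phi_K(y,x\otimes k)=\phi(y,x)k.
\]
The \emph{$\cH$-cell} $\cH=\cH_{D,U}=x_DSy_U$ is closed under multiplication and
acts on $\cL_U$ from the right. As for semigroups \cite{GMS}, induction from
$\cH$ means $\Ind_\cH^A(K)=\cL_U\otimes_\cH K$.

\begin{theorem}[$H$-reduction]\label{thm:main}
Let $A$ be an algebra with a sandwich cell datum, and let $\lambda\in\Lambda$.
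\begin{enumerate}
\item The element $\lambda$ is an apex if and only if $\phi_K\neq0$ for some
simple $S$-module $K$, if and only if $I\not\subset\Jac(S)$.

\item The assignment $K\mapsto L(K)$ is a bijection
\[
\{\text{simple $S$-modules with $\phi_K\neq0$}\}/{\cong}
\;\xrightarrow{\;1:1\;}\;
\{\text{simple $A$-modules with apex $\lambda$}\}/{\cong}.
\]
The module $L(K)$ is the head of $\Delta(K)$, and it is the quotient by the
radical of $\phi_K$. All simple $S$-modules appear on the left if and only if
$I=S$.

\item Suppose that $p_{U,D}$ is invertible. Then $\cH=\cH_{D,U}$ is isomorphic
to $S$, and taking the head of $\Ind_\cH^A(K)$ is a bijection
\[
\{\text{simple $\cH$-modules}\}/{\cong}
\;\xrightarrow{\;1:1\;}\;
\{\text{simple $A$-modules with apex $\lambda$}\}/{\cong}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{(b).} Equation \eqref{eq:action} reads $(xy)z=x\otimes\phi_K(y,z)$, and
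$x_D\otimes k=0$ only for $k=0$. Hence
$\rad(K)=\{z\mid\phi_K(\nabla,z)=0\}$, and
\[
J\Delta(K)\neq0\iff\phi_K\neq0\iff IK\neq0.
\]
Now apply Lemma~\ref{lem:head} and Proposition~\ref{prop:bijection}. If $I=S$,
then $I$ kills no simple module. Otherwise it kills $S/\mathfrak m$ for a
maximal left ideal $\mathfrak m\supset I$.

\textit{(a).} This follows from (b), since $\Jac(S)$ consists of the elements
that kill all simple $S$-modules.

\textit{(c).} Write $p=p_{U,D}$ and consider the bijections
\[
\iota\colon\Delta\to\cL_U,\quad x\mapsto xp^{-1}y_U,\qquad\qquad
\theta\colon S\to\cH,\quad s\mapsto\iota(x_Ds).
\]
The map $\iota$ is $A$-linear, and $\iota(x)\theta(s)=\iota(xs)$ by
\eqref{eq:product}. Taking $x\in x_DS$ shows that $\theta$ is an algebra
isomorphism, and then $\iota$ identifies $\Delta(K)$ with $\Ind_\cH^A(K)$.
As $I=S$, the claim follows from (b).
\end{proof}

In (c) we have $\cL_U=\Ab e$ for the unit $e=\theta(1)$ of $\cH$, so
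$\Ind_\cH^A(K)$ is also $\Ab\otimes_\cH K$.

The theorem concerns one $\lambda$ at a time. For completeness we add the usual
argument, cf.\ \cite{GMS}, that assembles the different $\lambda$.

\begin{lemma}\label{lem:apex}
A simple $A$-module $L$ has at most one apex. It has one if $\Lambda$ has no
infinite descending chain.
\end{lemma}

\begin{proof}
If $\lambda$ and $\mu$ are apexes of $L$, then $L=A^{\leq\lambda}A^{\leq\mu}L$.
The product of the two ideals lies in their intersection, which lies in
$A^{<\lambda}$ unless $\lambda\leq\mu$. So $\lambda\leq\mu$, and $\lambda=\mu$
by symmetry. For existence take $\lambda$ minimal with $A^{\leq\lambda}L\neq0$.
\end{proof}

Existence can fail for other posets. An example is $\kk[t]$ with one cell for
each monomial, see \cite[Section 1.2]{RG}.

\begin{remark}\label{rem:green}
Let $e\neq0$ be an idempotent in any algebra $\Ab$. Then $(\ast)$ holds for
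$S=e\Ab e$, $\Delta=\Ab e$, $J=\Ab e\Ab$, $y\in e\Ab$ and $\phi(y,x)=yx$, and
$e\Delta(K)\cong K$. So Proposition~\ref{prop:bijection} contains Green's
bijection between the simple $e\Ab e$-modules and the simple $\Ab$-modules not
killed by $e$.
\end{remark}

\subsection{An example: Brauer algebras}

Let $\kk$ be a field and let $A$ be the Brauer algebra on $n\geq1$ strands with
circle value $c$. In its usual datum, $\lambda\in\{n,n-2,\dots\}$ counts through
strands, $S_\lambda$ is the group algebra of the symmetric group on $\lambda$
letters, and $p_{U,D}$ is obtained by gluing the half diagrams $U$ and $D$.

For $\lambda>0$ let $D$ have the arcs $\{1,2\},\{3,4\},\dots$ and let $U$ have
the arcs $\{2,3\},\{4,5\},\dots$, with $(n-\lambda)/2$ arcs each. The arcs glue
to a zigzag, so $p_{U,D}$ is a permutation and hence invertible. For $\lambda=0$
all $p_{U,D}$ are positive powers of $c$. We recover the classical answer
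\cite[Theorem 4.17]{GL}: the simple modules are indexed by the pairs
$(\lambda,K)$ with $K$ a simple $S_\lambda$-module, where $\lambda=0$ is omitted
if $c=0$.

\section{Comparison with the original statement}\label{sec:compare}

From now on $\kk$ is a field.

\subsection{The three clauses}

The assumption of \cite[Lemma 2.11]{TV} is, in our notation:
\begin{enumerate}[label=(U)]
\item Each $p_{U,D}$ equals $r(U,D)F(U,D)$ with $r(U,D)\in\kk$ and $F(U,D)\in S$
invertible.
\end{enumerate}
Invertibility of $F$ is used in the proof of that lemma but left out of its
statement. Without it (U) would be vacuous. The claims of
\cite[Theorem 2.16]{TV} are the following.
\begin{enumerate}[label=(\Alph*)]
\item Being an apex is equivalent to $\phi\neq0$, and to $\phi_K\neq0$ for any
simple $K$. Under (U) it is also equivalent to some $r(U,D)$ being nonzero.
\item If $\lambda$ is an apex and $S$ is Artinian, then taking the head of
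$\Delta(K)$ is a bijection from all simple $S$-modules to the simple $A$-modules
with apex $\lambda$.
\item If $\lambda$ is an apex and (U) holds, then the bijection of
Theorem~\ref{thm:main}(c) holds for some $\cH$-cell.
\end{enumerate}

\begin{corollary}\label{cor:printed}
Under {\upshape(U)}, all of {\upshape(A)}, {\upshape(B)} and {\upshape(C)} hold,
whether or not $S$ is Artinian. In general:
\begin{enumerate}
\item With ``any'' read as ``every'', {\upshape(A)} holds if and only if $I=0$
or $I=S$. With ``any'' read as ``some'', it holds if and only if $I=0$ or
$I\not\subset\Jac(S)$.
\item For an apex $\lambda$ and arbitrary $S$, the conclusion of {\upshape(B)}
holds if and only if $I=S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (U), either all $r(U,D)$ vanish and $I=0$, or some $p_{U,D}$ is invertible
and $I=S$. In both cases Theorem~\ref{thm:main} gives the three claims.
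In general, the conditions $\phi\neq0$, some $\phi_K\neq0$ and every
$\phi_K\neq0$ say that $I\neq0$, $I\not\subset\Jac(S)$ and $I=S$, respectively,
and the second one characterizes apexes. This proves (a). Part (b) follows from
Theorem~\ref{thm:main}(b), because no quotient of $\Delta(K)$ has apex $\lambda$
when $\phi_K=0$.
\end{proof}

\begin{remark}\label{rem:nonunital}
In \cite{TV} clause (C) is also claimed for $S$ without a unit, and our proof
covers this. Put $S^+=\kk\oplus S$. The left cells are now copies of the
bimodule $\Delta=\bigoplus_Dx_DS$, and (U) means that \eqref{eq:product} holds
with each $p_{U,D}$ zero or invertible in $S^+$. Then $(\ast)$ holds over $S^+$,
with $y$ running over the $y_U$ and $\phi(y_U,x_Db)=p_{U,D}b\in S$.

If $\lambda$ is an apex, then $J^2\neq0$, so some $p=p_{U,D}$ is invertible. Let
$K$ be a simple $S^+$-module. If $SK=0$, then $J\Delta(K)=0$ by
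\eqref{eq:action}. If $SK=K$, then taking the coefficient of $x_D$ and acting on
$K$ maps $\cH_{D,U}(x_DS\otimes K)$ onto $SpSK=K$, so $J\Delta(K)\neq0$.
Thus the modules in Proposition~\ref{prop:bijection} are exactly the simple
$S$-modules in the nonunital sense. The maps $\iota$ and $\theta$ finish the
proof as before.
\end{remark}

\subsection{Counterexamples}

\begin{example}\label{ex:counter}
Let $f\in\kk[t]$ be a nonunit and let $A=\kk[t]/(tf)$. Take $\Lambda=\{0<1\}$,
let all $M_\lambda$ and $N_\lambda$ be singletons, and put
\[
S_1=\kk,\quad c^1=1,\qquad\qquad S_0=\kk[t]/(f),\quad c^0_b=tb.
\]
Multiplication by $t$ is a bimodule isomorphism $S_0\to tA$, so this is a
sandwich cell datum with $\Delta(0)=\nabla(0)=S_0$. The sandwich matrix of the
cell $0$ is $(t)$.
\begin{enumerate}
\item For $f=t^2$ we have $\phi\neq0$. However, $t$ is nilpotent, so $0$ is not
an apex and $\phi_K=0$ for the only simple $S_0$-module $K$. Thus (A) fails in
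both readings.
\item For $f=t(t-1)$ both cells are apexes and $S_0\cong\kk\times\kk$. Clause
(B) predicts three simple modules, while $A=\kk[t]/\big(t^2(t-1)\big)$ has two.
\item For $f=0$ the cell $J_0=t\kk[t]$ contains no nonzero idempotent, although
every simple $\kk[t]$-module other than $\kk[t]/(t)$ has apex $0$.
\end{enumerate}
\end{example}

\begin{example}
Clause (C) needs the invertibility in (U). Let $S=\kk\times\kk$ with primitive
idempotents $e_1,e_2$, and let $P=\mathrm{diag}(e_1,e_2)$. Let $J$ be the space
of $2\times2$ matrices over $S$ with product $(X,Y)\mapsto XPY$. Then
$A=\kk1\oplus J$ is sandwich cellular, and its lower cell $J$ has sandwich
matrix $P$. Since $I=S$, two simple modules have this apex. But each $\cH$-cell
is $S$ with product $(b,b')\mapsto bpb'$ for some $p\in\{0,e_1,e_2\}$, so it has
at most one simple module.
\end{example}

\end{document}
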